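# Galois orbits of isogenous points on a product of two modular curves.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Galois orbits of the points with isogenous coordinates on a general curve in a product of two $j$-lines, assuming Vojta's inequality for curves (the uniform $abc$ conjecture). Let $C\subset\mathbb P^1\times\mathbb P^1$ be a smooth curve over a number field $k$, in general position or of bidegree at least $(6,6)$. Under this assumption, for every large $N$ the zeros on $C$ of the modular polynomial $\Phi_N$ that have no complex multiplication form a single orbit of $\mathrm{Gal}(\overline{\mathbb Q}/k)$. The same assumption gives Habegger's weakly bounded height conjecture for all non-special curves. The two estimates behind these results (Theorems 4.1 and 6.1) are unconditional.

## 1 Introduction.

The purpose of this article is to prove an analogue of the irreducibility of the class equation for points without complex multiplication (CM). On the diagonal, the modular polynomial $\Phi_N$ breaks up into Hilbert class polynomials, and these are irreducible. We show that on a general curve $\Phi_N$ has only one irreducible factor, apart from those due to finitely many CM points. The proof depends on Hypothesis 1.2 below.

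Let $Z_N\subset\mathbb P^1\times\mathbb P^1$ be the closure of the curve $\Phi_N(x,y)=0$. Both of its projections have degree $\psi(N)=N\prod_{p\mid N}(1+1/p)$. Throughout, $k$ is a number field and $C\subset(\mathbb P^1\times\mathbb P^1)_k$ is a geometrically irreducible curve that is neither a fibre nor one of the $Z_N$. We write $a$ and $b$ for the degrees of the functions $x$ and $y$ on $C$. For $P=(x,y)$ in $\overline{\mathbb Q}^2$ and a number field $K$ we put
$$H(P)=h(x)+h(y),\qquad \delta(K)=\frac{\log|\mathrm{discr}(K)|}{[K:\mathbb Q]},$$
where $h$ is the absolute logarithmic Weil height.

**1.1 Definition.** A point of $\overline{\mathbb Q}^2$ has *level* $N$ if it lies on $Z_N$ and its coordinates are not CM. We let $\Sigma_N$ be the set of points of level $N$ on $C$. The curve $C$ is *transversal* if it meets the union of the six lines $x,y\in\{0,1728,\infty\}$ transversally, at smooth points of both. It is *in general position* if it is smooth and transversal.

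A point has at most one level, because the homomorphisms between two isogenous curves without CM form a group of rank one.

Let $D$ be a reduced divisor on a smooth projective curve $X$ over $k$, and fix a model. For $P$ in $X(\overline{\mathbb Q})$ outside $D$, let $n_D(P)=[k(P):\mathbb Q]^{-1}\sum_v\log q_v$. The sum is over the finite places of $k(P)$ at which $P$ meets $D$, and $q_v$ is the order of the residue field.

**1.2 Hypothesis** (Vojta's inequality). *For all such $X$ and $D$, every ample height $h_A$ and every $\varepsilon>0$, there is a constant $c$ such that, for all $P$ in $X(\overline{\mathbb Q})$ outside $D$,*
$$h_{K_X+D}(P)\le n_D(P)+\delta(k(P))+\varepsilon h_A(P)+c .$$

The constant does not depend on the degree of $P$. For $X=\mathbb P^1$ and $D=\{0,1,\infty\}$ this is the uniform $abc$ conjecture of [GS], and that case implies the others; see [BG, §14.4]. We prove three theorems.

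**1.3 Theorem.** *Assume Hypothesis 1.2. Suppose that $C$ is in general position, or that $C$ is smooth and $a,b\ge6$. Then, for all sufficiently large $N$, the set $\Sigma_N$ is a single orbit of $\mathrm{Gal}(\overline{\mathbb Q}/k)$. The curves $C$ and $Z_N$ meet transversally along it, and*
$$|\Sigma_N|=(a+b)\psi(N)+O(N^{1/2+\varepsilon}).$$
*If $C$ is in general position then moreover, for $P$ in $\Sigma_N$ and $N\to\infty$,*
$$H(P)\sim6\log N,\qquad \delta(k(P))\sim\Big(1+\frac{12ab}{a+b}\Big)\log N .$$

For example, for large $N$ the numerator of $\Phi_N\big(x,\frac{x+1}{x-1}\big)$ is then the product of one irreducible polynomial over $\mathbb Q$, of degree asymptotic to $2\psi(N)$, and of Hilbert class polynomials from a fixed finite list.

**1.4 Theorem.** *Assume Hypothesis 1.2, and let $C$ be transversal, with arbitrary singularities. Then the number of Galois orbits in $\Sigma_N$ is bounded independently of $N$, and each orbit has $\gg\psi(N)$ elements.*

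**1.5 Theorem.** *Assume Hypothesis 1.2. For every $C$ there is a constant $c$ such that $H(P)\le c\log(1+N)$ for all $N$ and all $P$ in $\overline{\mathbb Q}^2$ lying on $C\cap Z_N$.*

**1.6 Question.** Does Theorem 1.4 hold for every $C$? Our method needs the numerical condition of Theorem 7.1. One may also ask whether, for sufficiently general $C$, the Galois group acts on $\Sigma_N$ through the full symmetric group.

We now compare these statements with earlier work. Edixhoven [Ed] proved the André–Oort conjecture for products of modular curves under GRH, by playing the size of a Galois orbit against an intersection number. Pila [Pi] gave an unconditional proof. There the Galois orbits are known from class field theory, which says nothing about $\Sigma_N$.

Theorem 1.5 was conjectured by Habegger [Ha], who proved it for $a\ne b$; see [Fo] for a recent use of the conjecture. Habegger and Pila [HP] combined that case with isogeny estimates to obtain cases of the Zilber–Pink conjecture. With the estimate of [GR], their route gives orbits of size $N^{1/2-\varepsilon}$, about the square root of the size in Theorem 1.3. For points with two isogeny relations, lower bounds by a power of the level were obtained in further cases by Daw and Orr [DO] and by Papas [Pa]. The closest analogue of Theorem 1.3 that we know is Schinzel's work on the factorization of $F(x,x^n)$ [Sc].

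In December 2026, proofs of forms of Vojta's conjecture were announced by Alpöge and by OpenAI, and the latter also announced the $abc$ and Zilber–Pink conjectures [OAI]. We know these works only through citations. We have not checked whether they give the uniformity in the degree required in 1.2, which we therefore keep as a hypothesis. Nor do we know whether they contain a form of Theorem 1.5. The intersections $C\cap Z_N$ have the expected dimension, so the Zilber–Pink conjecture makes no assertion about their decomposition into orbits.

Our proof compares two bounds for $\delta(k(P))$. Vojta's inequality on $C$ gives a lower bound (Section 3). The Hodge index theorem on $X_0(N)$ gives an upper bound, which increases with the share of the orbit of $P$ in the total height of $\Sigma_N$ (Section 4). For curves in general position the two bounds agree exactly when that share is $1$, and smaller shares are impossible unless $H(P)$ is small. Small heights are excluded in Section 6.

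That $abc$ is sharp on singular moduli was discovered by Granville and Stark [GS]. The use of arithmetic adjunction to bound discriminants and degrees of points comes from Vojta [Vo], and Green functions supported on discs come from Bost [Bo]. The averaging of Faltings heights in Section 6 is modelled on [SU] and [Au].

## 2 Conventions and known results.

The letter $c$ denotes positive constants that may change from line to line. They depend only on $C$, $k$ and $\varepsilon$, and in Section 4 they are absolute. We fix an equation $F\in O_k[x,y]$ for $C$, and let $\widetilde C$ be the normalization of $C$, of genus $g$. Put $t(P)=H(P)/(a+b)$. For every divisor $D$ on $\widetilde C$ and every $\varepsilon>0$ we have
$$|h_D(P)-t(P)\deg D|\le\varepsilon\, t(P)+O(1). \tag{2.1}$$
In particular $h(x)\sim at$ and $h(y)\sim bt$ on $C$, as $t\to\infty$.

By André's theorem [An], only finitely many points of $C$ have two CM coordinates. The stable Faltings height of an elliptic curve satisfies $-c\le12h_F(E)\le h(j(E))+c$. The isogeny estimate [GR, Thm. 1.4] therefore gives, for $P$ of level $N$ and $d=[k(P):k]$,
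$$N\le c\,d^2\,(H(P)+\log 2d)^2. \tag{2.2}$$

On an arithmetic surface over $O_k$ we divide all arithmetic degrees and intersection numbers by $[k:\mathbb Q]$, and average integrals over the complex embeddings. They are then invariant under extension of $k$. We allow continuous semipositive metrics, as in [Zh2]. For a non-zero section $s$ of $\overline L$,
$$\overline L\cdot\overline M=\widehat{\deg}(\overline M|_{\mathrm{div}\,s})-\int\log\|s\|\,c_1(\overline M). \tag{2.3}$$

For a morphism $f$ to a projective space, let $\overline L_f$ be the pullback of $\mathcal O(1)$ with the Fubini–Study metric. Its height function lies between $h\circ f$ and $h\circ f+O(1)$. Such bundles have non-negative intersection numbers with each other. If $s$ is a regular section of $\overline L$ with $\log\|s\|\le\gamma$, then (2.3) gives
$$\overline L\cdot\overline L_f\ \ge\ \sum_Q\mathrm{ord}_Q(s)\,h(f(Q))-\gamma\deg L_f, \tag{2.4}$$
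where $Q$ runs over the geometric points of the generic fibre.

The Hodge index theorem [Fa2] says that a metrized line bundle of degree zero on a regular arithmetic surface has self-intersection at most zero. It extends to our metrics by uniform approximation. So, if $\deg L>0$ and $u=\deg M/\deg L$,
$$\overline M^2\le 2u\,\overline M\cdot\overline L-u^2\,\overline L^2. \tag{2.5}$$
When $\overline L^2>0$, the right side is at most $(\overline M\cdot\overline L)^2/\overline L^2$.

## 3 A lower bound for discriminants.

This is the only section in which Hypothesis 1.2 is invoked directly. Let $v$ be a normalized discrete valuation of residue characteristic other than $2$ and $3$. For $j\ne0,1728$ put
$$e(v,j)=\begin{cases}\infty&\text{if }v(j)<0,\\ 3&\text{if }v(j)\text{ is positive and prime to }3,\\ 2&\text{if }v(j-1728)\text{ is positive and odd},\\ 1&\text{otherwise.}\end{cases}$$

**3.1 Lemma.** *Let $P=(x,y)$ have level $N$, and let $v\nmid6$ be a finite place of $k(P)$. Then $e(v,x)=e(v,y)$.*

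*Proof.* Let $E$ be an elliptic curve over $k(P)$ with invariant $x$. As $E$ is not CM, it has exactly one cyclic subgroup $G$ of order $N$ with $j(E/G)=y$. Hence $G$ is defined over $k(P)$, and $E$ and $E/G$ acquire good reduction over the same extensions. So $v(x)<0$ if and only if $v(y)<0$.

In the remaining case, the least ramification index needed for good reduction is $m=12/\gcd(12,v(\Delta))$, and it is the same for both curves. The formulas $j=c_4^3/\Delta$ and $j-1728=c_6^2/\Delta$ show that $e(v,j)=3$ exactly when $3\mid m$, and that $e(v,j)=2$ exactly when $4\mid m$. $\square$

We call the common value $e_v$, and put
$$\mathfrak f(P)=\frac1{[k(P):\mathbb Q]}\sum_{v\nmid6N}\Big(1-\frac1{e_v}\Big)\log q_v\ \ge 0 .$$

**3.2 Definition.** For $Q$ in $\widetilde C(\overline{\mathbb Q})$, let $e_Q$ be the least common multiple of $e(\mathrm{ord}_Q,x)$ and $e(\mathrm{ord}_Q,y)$, taken to be $\infty$ if either is. We put
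$$\chi^*=2g-2+\sum_Q\Big(1-\frac1{e_Q}\Big),\qquad \chi=2g-2+\sum_{x(Q)\ne y(Q)}\Big(1-\frac1{e_Q}\Big).$$

**3.3 Lemma.** *We have $\chi^*>(a+b)/12$.*

*Proof.* Give the points $0,1728,\infty$ of the $j$-line the indices $3,2,\infty$, and all other points the index $1$. Let $r_Q$ be the ramification index of $x$ at $Q$, and $i_Q$ the index of $x(Q)$. The Riemann–Hurwitz formula gives
$$\chi^*-\frac a6=\sum_Q\Big(\frac{r_Q}{i_Q}-\frac1{e_Q}\Big).$$
Every term is non-negative, and all terms vanish only if $x$ is a covering of orbifolds. The same holds for $y$, with $b$ in place of $a$.

So if the lemma fails, both $x$ and $y$ are coverings. Then $C$ is parametrized by $(j(\tau),j(\gamma\tau))$, with $\gamma$ in the commensurator of $\mathrm{PSL}_2(\mathbb Z)$ in $\mathrm{PSL}_2(\mathbb R)$. That commensurator is $\mathrm{PGL}_2(\mathbb Q)^+$, so $C$ is one of the $Z_N$, a contradiction. $\square$

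**3.4 Proposition.** *Assume Hypothesis 1.2, and let $\varepsilon>0$. For all $N$ and all $P$ in $\Sigma_N$,*
$$\delta(k(P))\ge(\chi-\varepsilon)\,t(P)-c,\qquad \delta(k(P))+\mathfrak f(P)+\log N\ge(\chi^*-\varepsilon)\,t(P)-c .$$

*Proof.* We may discard finitely many $P$, and so view $P$ on $\widetilde C$. Outside a finite set $S$ of places containing those above $6$, we may arrange three things: the model of $\widetilde C$ is smooth, the divisors of $x$, $x-1728$, $y$, $y-1728$ have no vertical components, and the union of their supports is étale. The places in $S$ contribute a bounded amount to $n_D$.

Let $D$ be the set of $Q$ with $e_Q>1$. Suppose that $P$ meets $Q\in D$ with multiplicity $m\ge1$ at a place $v$ not above $S$. Then $v(\varphi(P))=m\,\mathrm{ord}_Q\varphi$ for each of the four functions $\varphi$. Using Lemma 3.1 we see that:

- if $e_v=1$, then $e_Q$ is finite and divides $m$;
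- if $e_v>1$, then $x(Q)=y(Q)$ and $e_Q=e_v$.

In both cases $1\le m/e_Q+(1-1/e_v)$. We sum this with weights $\log q_v/[k(P):\mathbb Q]$. The places above $N$ have total weight at most $\log N$. The counting function of an effective divisor is bounded by its height up to a constant, so (2.1) gives
$$n_D(P)\le\Big(\varepsilon+\sum_{Q\in D}\frac1{e_Q}\Big)t(P)+\mathfrak f(P)+\log N+c .$$
Hypothesis 1.2 now yields the second inequality. For the first we keep only the $Q$ in $D$ with $x(Q)\neq y(Q)$. At these we always have $e_v=1$, so the terms $\mathfrak f(P)+\log N$ are absent. $\square$

## 4 Discriminants of points on $X_0(N)$.

In this section $C$ plays no role, $k$ is any number field, and $N>1$. Let $\mathcal X$ be the normalization of the divisor $\Phi_N=0$ in $(\mathbb P^1\times\mathbb P^1)_{O_k}$. Since $\Phi_N$ is monic in each variable, the maps $x,y\colon\mathcal X\to\mathbb P^1_{O_k}$ are finite. The generic fibre of $\mathcal X$ is $X_0(N)$, and $\mathcal X$ is smooth away from $N$. Let $\mathcal X'\to\mathcal X$ be the minimal resolution of singularities.

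We have $\overline L_x^2=\overline L_y^2=\psi(N)/2$, and we put $\Lambda_N=\overline L_x\cdot\overline L_y$. Computing this number on $\mathbb P^1\times\mathbb P^1$ with the section $\Phi_N$ shows that it is the logarithmic Mahler measure of $\Phi_N$, up to $O(\psi(N))$. With the same error, it is the logarithm of the largest coefficient in absolute value. Cohen's theorem [Co] therefore gives
$$\Lambda_N\sim6\,\psi(N)\log N .$$
We want to establish the following estimate.

**4.1 Theorem.** *There is an absolute constant $c$ with the following property. Let $P=(x,y)$ have level $N\ge c$, and let $d=[k(P):k]$. Then*
$$\delta(k(P))+\mathfrak f(P)\le\delta(k)+\frac{H(P)}{12}+\frac{\log N}2+d\min\Big\{\frac{H(P)+c}{\psi(N)},\ \frac{2(h(x)+c)(h(y)+c)}{\Lambda_N}\Big\}+c .$$

We first bound the canonical sheaf $\omega$ of $\mathcal X'$ over $O_k$.

**4.2 Lemma.** *At the generic point of a vertical curve of $\mathcal X$, the product of the differents of $x$ and $y$ divides $N$.*

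*Proof.* Let $p$ be the residue characteristic. Let $R$ be the completed strict henselization of $\mathbb P^1_{O_k}$ at the image of our point under $x$. There is an elliptic curve $E$ over $R$ with invariant $x$. Its reduction is ordinary, since $x$ reduces to a transcendental element. The extension of $\mathrm{Frac}(R)$ given by our point is the field of definition of a cyclic subgroup $G$ of $E$ of order $N$. The prime-to-$p$ part of $G$ is defined over $R$. Let the $p$-part $G_p$ have order $p^{m+n}$, and meet the connected part of $E[p^\infty]$ in $\mu_{p^m}$.

The curve $E'=E/\mu_{p^m}$ is defined over $R$, and there is an exact sequence
$$0\to\mu_{p^n}\to E'[p^n]\to\mathbb Z/p^n\mathbb Z\to0 .$$
The image of $G_p$ in $E'$ is generated by a point of the fibre over $1$. That fibre is a $\mu_{p^n}$-torsor, so it is given by $z^{p^n}=u$ with $u\in R^*$. Thus $G$ is defined over the field generated by such a root $z$. The different of that field divides $p^nz^{p^n-1}$, so the different of $x$ divides $p^n$.

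For $y$ we use the dual isogeny. Its kernel is the Cartier dual of $G$, for which $m$ and $n$ are interchanged. So the different of $y$ divides $p^m$. $\square$

Consider the rational section of $\omega^{\otimes12}$ given by
$$\eta=N^{-6}\,\frac{(dx)^6}{x^4(x-1728)^3}\cdot\frac{(dy)^6}{y^4(y-1728)^3}=\Delta(\tau)\Delta(N\tau)\,(2\pi i\,d\tau)^{12},$$
where $x=j(\tau)$ and $y=j(N\tau)$. Put $W=x^*(\infty)+y^*(\infty)-\mathrm{div}(\eta)$. Let $W_\infty$, $W_3$ and $W_2$ be the closures in $\mathcal X'$ of the cusps and of the elliptic points of orders $3$ and $2$.

**4.3 Lemma.** *We have $W\ge12W_\infty+8W_3+6W_2$.*

*Proof.* On the generic fibre equality holds, by the second expression for $\eta$. Along a vertical curve of $\mathcal X$, the functions $x$ and $x-1728$ are units, and the order of $dx$ as a section of $\omega$ is that of the different of $x$. The same holds for $y$. By Lemma 4.2, $W$ has non-negative multiplicity along such a curve.

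Hence $W=W^+-W^-$, with $W^\pm$ effective and without common components, and with $W^-$ exceptional for $\mathcal X'\to\mathcal X$. The resolution is minimal, so $\omega$ has non-negative degree on each exceptional curve [Li, §9.3]. The bundles $L_x$ and $L_y$ have degree zero there. Therefore $0\ge W\cdot W^-\ge-(W^-)^2$. The intersection form on the exceptional curves is negative definite, so $W^-=0$. $\square$

*Proof.* (Of Theorem 4.1.) Put $K=k(P)$. As $P$ is not CM, it comes from a unique point of $X_0(N)$, which is not elliptic and has residue field $K$. Let $\mathcal P=\mathrm{Spec}(A)$ be its closure in $\mathcal X'$, so that $A$ is an order in $K$. Let $M=\mathcal O(\mathcal P)$.

We begin by choosing a metric on $M$. For each complex point of $\mathcal P$, choose $\tau_0$ above it in the upper half plane, put $z(\tau)=(\tau-\tau_0)/(\tau-\bar\tau_0)$, and form the locally finite sum
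$$\sum_{\gamma\in\Gamma_0(N)/\pm1}\log^+\frac1{2|z(\gamma\tau)|}.$$
This is a non-negative function of compact support on $Y_0(N)(\mathbb C)$. It has a logarithmic pole at the given point, and is continuous and subharmonic elsewhere. Let $g_P$ be the sum of these functions, and define $\|1\|=e^{-g_P}$. This metric is continuous and semipositive, and $g_P\ge0$. So (2.3) gives
$$\widehat{\deg}(\overline M|_{\mathcal P})\le\overline M^2 .$$

The pullback of the Fubini–Study form under $j$ is at most a constant times the hyperbolic area form. The same is true for $j(N\tau)$, with the same constant. Unfolding the sums, we obtain
$$0\le\overline M\cdot\overline L_x\le d\,(h(x)+c),\qquad 0\le\overline M\cdot\overline L_y\le d\,(h(y)+c).$$
Apply (2.5), first with $\overline L=\overline L_x+\overline L_y$, and then with $\overline L=(h(y)+c)\overline L_x+(h(x)+c)\overline L_y$. This gives
$$\overline M^2\le d^2\min\Big\{\frac{H(P)+2c}{\psi(N)},\ \frac{2(h(x)+c)(h(y)+c)}{\Lambda_N}\Big\}. \tag{4.4}$$

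Next we use adjunction. The residue identifies $(\omega\otimes M)|_{\mathcal P}$ with the trace dual $A^\vee$ of $A$ over $O_k$. Let $\theta$ be the section with residue $1$. Its divisor has degree
$$\frac{\log|A^\vee/A|}{[k:\mathbb Q]}\ \ge\ d\,(\delta(K)-\delta(k)).$$
By Lemma 4.3 there is a morphism $\omega^{\otimes12}\to L_x\otimes L_y$, vanishing along $W$, that sends $\eta$ to the standard section with divisor $x^*(\infty)+y^*(\infty)$. Let $s$ be the image of $\theta^{12}$ in $(L_x\otimes L_y\otimes M^{12})|_{\mathcal P}$.

At a place $v\nmid6N$ with $e_v>1$, the point $P$ meets $W_{e_v}$. This is clear for $e_v=\infty$. For $e_v=3$ it holds because, away from $6N$, the divisor of zeros of $x$ is congruent to $W_3$ modulo $3$. For $e_v=2$ one uses $x-1728$ in the same way. By Lemma 4.3, the divisor of $s$ therefore has degree at least
$$12d\,\big(\delta(K)-\delta(k)+\mathfrak f(P)\big).$$

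At a complex point we have $\theta=dz/z$, and $\|1/z\|\le2$ in $\overline M$. The $\mathrm{SL}_2(\mathbb Z)$-invariant function $m(\tau)=|\Delta(\tau)|(\mathrm{Im}\,\tau)^6(1+|j(\tau)|^2)^{1/2}$ has a positive lower bound. Since $|d\tau/dz|=2\,\mathrm{Im}\,\tau_0$ at $\tau_0$, we get
$$\|s\|\le\frac{c\,N^6}{m(\tau_0)\,m(N\tau_0)}\le c\,N^6 .$$
Computing the arithmetic degree with $s$ now gives
$$12d\,\big(\delta(K)-\delta(k)+\mathfrak f(P)\big)-d\,(6\log N+c)\le d\,(H(P)+c)+12\,\overline M^2 .$$
Together with (4.4), this proves the theorem. $\square$

## 5 Weakly bounded height.

We prove Theorem 1.5. For $P$ in $\Sigma_N$, let $m_P$ be the intersection multiplicity of $C$ and $Z_N$ at $P$. The polynomial $F$ is a regular section of $b\overline L_x+a\overline L_y$ on $\mathcal X'$, with norm bounded independently of $N$. Bézout's theorem, and (2.4) applied with $f=x$ and $f=y$, give
$$\sum_{P\in\Sigma_N}m_P\le(a+b)\psi(N),\qquad \sum_{P\in\Sigma_N}m_P\,t(P)\le\Lambda_N+c\,\psi(N). \tag{5.1}$$

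By André's theorem we need only consider $P$ in $\Sigma_N$, and we may take $N$ large. By (5.1), the term $d\,(H(P)+c)/\psi(N)$ in Theorem 4.1 is $O(\log N)$. Combining that theorem with the second inequality of Proposition 3.4, we find
$$\Big(\chi^*-\frac{a+b}{12}-\varepsilon\Big)t(P)\le c\log N .$$
By Lemma 3.3 the coefficient on the left is positive for small $\varepsilon$. This proves Theorem 1.5.

## 6 A lower bound for heights.

The bounds of Sections 3 and 4 say nothing about points whose height is small compared with $\log N$. The next theorem rules such points out. It does not use Hypothesis 1.2.

**6.1 Theorem.** *Let $\varepsilon>0$. For all $N$ and all $P$ in $\Sigma_N$,*
$$H(P)\ge(1-\varepsilon)\log[k(P):k]-c .$$

The idea is to glue the two elliptic curves along their $\ell$-torsion. On average this raises the Faltings height by about $\log\ell$, but a gluing induced by an isogeny does not raise it at all.

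Let $U\subset C$ be the open set on which the five functions $x$, $x-1728$, $y$, $y-1728$ and $\partial F/\partial y$ are finite and non-zero. Let $E_1$ and $E_2$ be the pullbacks to $U$, under $x$ and $y$, of the elliptic curve
$$Y^2=X^3+3\lambda X+2\lambda,\qquad \lambda=j/(1728-j),$$
which has invariant $j$. For a prime $\ell$ and $\nu$ in $\mathbb F_\ell^*$, let $V\to U$ be the finite étale cover of isomorphisms $\iota\colon E_1[\ell]\to E_2[\ell]$ that raise the Weil pairing to the power $\nu$. It is defined over $k$ and has degree $\ell^3-\ell$. All constants below are independent of $\ell$ and $\nu$.

**6.2 Lemma.** *For large $\ell$, the curve $V$ is geometrically connected.*

*Proof.* The monodromy group of $E_1\times E_2$ lies in $\mathrm{SL}_2(\mathbb Z)^2$ and has Zariski dense projections. Suppose that it is not Zariski dense. By Goursat's lemma, the local system $\mathrm{Hom}(H_1(E_1),H_1(E_2))$ then has invariants of rank one on a finite cover of $U$. By the theorem of the fixed part, they have type $(0,0)$ at every point. Thus $E_1$ and $E_2$ are isogenous and $C$ is one of the $Z_N$, a contradiction.

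So the group is Zariski dense. By strong approximation [No] it surjects onto $\mathrm{SL}_2(\mathbb F_\ell)^2$ for large $\ell$, and this group acts transitively on the fibres of $V$. $\square$

Let $A$ be the quotient of $E_1\times E_2$ over $V$ by the graph of $\iota$. By Zarhin's trick, $B=(A\times A^\vee)^4$ has a principal polarization. There is an isogeny $\beta\colon(E_1\times E_2)^8\to B$ whose kernel is killed by $\ell$.

Fix Siegel modular forms $\Theta_0,\dots,\Theta_r$ over $\mathbb Z$, of genus $16$ and of some weight $3w$, that generate the $3w$-th power of the Hodge bundle on the compactified moduli space [FC, V.2]. Applied to $B$, they define a map $\Theta\colon V\to\mathbb P^r$. On Siegel's fundamental domain, $\max_i|\Theta_i(Z)|$ lies between two positive constants. We have the standard comparison [FC, V.4]
$$-c\le h(\Theta(Q))-24w\,h_F(A_Q)\le c\log\big(2+h(\Theta(Q))\big). \tag{6.3}$$

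Take the closure of the image of $(\Theta,x,y)$ in $(\mathbb P^r\times\mathbb P^1\times\mathbb P^1)_{O_k}$, and normalize it in the function field of $V$. On the resulting arithmetic surface put
$$\overline J=\overline L_x+\overline L_y,\qquad \overline L=\overline L_\Theta+2w\overline J .$$
In characteristic zero the degree of the stable Hodge bundle is invariant under isogeny, and for a family of elliptic curves it is $\deg(j)/12$. Hence $\deg L_\Theta=2w\deg J$, and $\deg L=4w\deg J\le c\,\ell^3$.

**6.4 Lemma.** *For large $\ell$ we have $\overline L^2/(2\deg L)\ge12w\log\ell-c$.*

*Proof.* For large $\ell$, the reductions of $C$ above $\ell$ are geometrically irreducible of the same bidegree. So only finitely many of their points have a supersingular or infinite coordinate. Let $\zeta$ be a root of unity of sufficiently large prime order. Then the fibre $x=\zeta$ of $C$ consists of $a$ points of $U$, and at each of them $E_1$ and $E_2$ have potentially good ordinary reduction at all places above $\ell$.

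Fix such a point and such a place, and let $\mu_i\subset E_i[\ell]$ be the connected parts. The closure of the graph of $\iota$ is étale unless $\iota\mu_1=\mu_2$. In that case, which accounts for a fraction $1/(\ell+1)$ of the $\iota$, its connected part is multiplicative of order $\ell$. By Faltings' isogeny formula [Fa1, Lemma 5], the average of $h_F(A)$ over $\iota$ is
$$h_F(E_1)+h_F(E_2)+\log\ell-\frac{\log\ell}{\ell+1}\ \ge\ \log\ell-c .$$

Now apply (2.4) over $k(\zeta)$ to the section $x-\zeta$ of $\overline L_x$, which has norm at most $\sqrt2$. With (6.3) we get
$$\overline L_x\cdot\overline L_\Theta\ge(24w\log\ell-c)\deg L_x .$$
The same holds for $y$. Finally, $\overline L^2\ge4w\,\overline J\cdot\overline L_\Theta$ and $2\deg L=8w\deg J$. $\square$

We also need discs on which to apply Cauchy's inequality. Vectors carry the maximum norm at finite places and the Euclidean norm at infinite places. Sums over the places of a number field $K$ are weighted by $[K_v:\mathbb Q_v]/[K:\mathbb Q]$.

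**6.5 Lemma.** *Let $Q\in V(K)$ lie over $P$, and put $z=x-x(P)$. There are radii $r_v\le1$, almost all equal to $1$, with*
$$\sum_v\log(1/r_v)\le c\,(H(P)+\log\ell)$$
*and the following property. The function $z$ has an analytic inverse through $Q$ on the disc $|z|_v<r_v$. Along it, each of the maps $\Theta$, $x$, $y$ is given by a nowhere vanishing vector $\varphi$ of analytic functions with $\|\varphi(z)\|_v\le c_v\|\varphi(0)\|_v$. Here $c_v=1$ for finite $v$, and $c_v=c$ for infinite $v$.*

*Proof.* The Taylor coefficients of $F$ at $P$, and the values at $P$ of the five functions defining $U$, have height $O(H(P)+1)$. The implicit function theorem therefore gives radii $\rho_v\le 1$, with $\sum_v\log(1/\rho_v)\le c(H(P)+1)$, such that $y$ is analytic in $z$ for $|z|<\rho_v$ and each of the five functions $u$ satisfies
$$|u(z)/u(0)-1|\le|z|/\rho_v .$$
For $x$ and $y$ we may thus take $\varphi=(1,x)$ and $\varphi=(1,y)$. It remains to lift the disc to $V$ and to treat $\Theta$.

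Let $v$ be infinite. The disc lifts, and $B$ has a holomorphic period matrix $Z(z)$ on it. Take $\varphi=(\Theta_i(Z(z)))_i$. By the bounds on the fundamental domain, $\|\varphi\|$ is within constant factors of
$$\Big(\max_{\gamma\in\mathrm{Sp}_{32}(\mathbb Z)}\det\mathrm{Im}(\gamma Z)\Big/\det\mathrm{Im}\,Z\Big)^{3w/2}.$$
Each $\mathrm{Im}(\gamma Z(z))$ is a harmonic family of positive definite matrices. By Harnack's inequality it lies between $1/3$ and $3$ times its value at $0$ when $|z|<\rho_v/2$. So $r_v=\rho_v/2$ will do.

Let $v$ be finite. We claim that every $\ell$-torsion point of $E_i$ at $z=0$ extends over the disc $|z|<|1728\ell^2|\rho_v$, which therefore lifts to $V$. Let $z'$ be a multiple of $z$ that identifies this disc with the open unit disc, and let $O$ be the ring of integers of $\mathbb C_v$.

Suppose first that $|j(0)|\le1$. Apply to the whole family the constant change of variables that gives the central fibre an equation with good reduction. The new coefficients differ from their central values by at most $|1728|^{-1}|z|/\rho_v$. We obtain an elliptic curve over $O[[z']]$ that is constant modulo $\ell^2z'$. By smoothness, a central $\ell$-torsion point lifts to a section $T$ such that $\ell T$ lies in the formal group, with parameter divisible by $\ell^2z'$. As $[\ell](\ell X)/\ell^2=X+\cdots$ has integral coefficients, we have $\ell T=\ell T'$ for some $T'$ with parameter divisible by $\ell z'$. Then $T-T'$ is the required extension.

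Suppose next that $|j(0)|>1$. Then $E_i$ is the quadratic twist of a Tate curve with parameter $q(z)$ by a constant multiple of $(c_6/c_4)(q(z))$. Both of these functions have relative variation at most $|z|/\rho_v$. On our disc the binomial series provides an $\ell$-th root of the first and a square root of the second. This proves the claim.

Let $\alpha_i$ be the Weierstrass differential of $E_i$. Let $\alpha$ be the top differential form on $B$ whose pullback under $\beta$ is the product of eight copies of $\alpha_1\wedge\alpha_2$. Take $\varphi=(\Theta_i(B,\alpha))_i$. For the norms defined by semistable models we have $\|\varphi\|=\|\alpha\|^{-3w}$. The norm $\|\alpha_i\|^{-12}=|\Delta(E_i)|\max(1,|j(E_i)|)$ is constant on the disc, and
$$|\ell|^{16}\|\alpha\|\le\|\beta^*\alpha\|\le\|\alpha\| .$$
Hence $\|\varphi(z)\|\le|\ell|^{-48w}\|\varphi(0)\|$. By Schwarz's lemma applied to $\varphi-\varphi(0)$, the radius $r_v=|1728\,\ell^{2+48w}|\,\rho_v$ has the required property. $\square$

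*Proof.* (Of Theorem 6.1.) Let $d=[k(P):k]$. We may suppose that $\varepsilon<1$, that $d$ is large, that $P$ is in $U$, and that $H(P)\le\log d$. Then $N\le d^3$ by (2.2). So there is a prime $\ell\nmid N$ between $d^{(1-\varepsilon)/3}$ and twice that number.

An isogeny $\phi\colon E_{1,P}\to E_{2,P}$ of degree $N$ gives a point $Q$ of $V$ over $P$, for $\nu=N\bmod\ell$. The automorphism $(u_1,u_2)\mapsto(u_1,u_2-\phi u_1)$ takes the graph of $\phi$ on the $\ell$-torsion to $E_{1,P}[\ell]\times0$. Hence $A_Q\cong E_{1,P}\times E_{2,P}$, and (6.3) gives
$$h_{\overline L}(Q)\le4w\,H(P)+c\log\log d .$$

By the arithmetic Hilbert–Samuel theorem and Minkowski's theorem [Zh1], together with Lemma 6.4, for large $n$ there is a non-zero regular section $s$ of $n\overline L$ with
$$\log\|s\|\le-n\,(12w\log\ell-c)$$
at all complex points. Let $T$ be its order at $Q$. The section is defined over $k$ and $Q$ has at least $d$ conjugates, so $Td\le n\deg L$. Thus $T/n\le c\,d^{-\varepsilon}$.

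By Lemma 6.5 and Cauchy's inequality, the non-zero vector $(s/z^T)(Q)$ has $v$-adic norm at most $c_v^{(1+4w)n}\,r_v^{-T}\sup\|s\|_v$. Computing the height of $Q$ with this vector, we find
$$h_{\overline L}(Q)\ge12w\log\ell-c-c\,d^{-\varepsilon}\log d .$$
The two bounds give $H(P)\ge(1-\varepsilon)\log d-c\log\log d$. As $\varepsilon$ is arbitrary, the theorem follows. $\square$

## 7 Counting the orbits.

Theorems 1.3 and 1.4 will follow from one numerical criterion.

**7.1 Theorem.** *Assume Hypothesis 1.2, and suppose that $\chi>\frac{13}{12}(a+b)$. Then every Galois orbit in $\Sigma_N$ has $\gg\psi(N)$ elements. For large $N$, the number of orbits, each counted with its multiplicity $m_P$, is at most*
$$\frac{2ab}{\chi-\frac7{12}(a+b)}.$$

*Proof.* We let $N\to\infty$; all terms $o(1)$ are uniform in $P\in\Sigma_N$. With $d=[k(P):k]$, put
$$\sigma=\frac{H(P)}{6\log N},\qquad \mu=\frac{d\,t(P)}{\Lambda_N}.$$
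By (5.1), the sum of $m_P\,\mu$ over the orbits is at most $1+o(1)$.

If $H(P)\le\log N$, then (2.2) gives $\log d\ge(\frac12-o(1))\log N$. So Theorem 6.1 shows that $\sigma\ge\frac1{12}-o(1)$ in all cases, and in particular $t(P)\to\infty$. Now combine the first inequality of Proposition 3.4 with Theorem 4.1, using the second entry of the minimum. Dividing by $t(P)$ and using (2.1), we obtain
$$\chi\le\frac{a+b}{12}\Big(1+\frac1\sigma\Big)+2ab\,\mu+o(1). \tag{7.2}$$

It follows that $2ab\mu\ge\chi-\frac{13}{12}(a+b)-o(1)$, so $\mu\gg1$. Since $t(P)\ll\log N$ by Theorem 1.5, we get $d\gg\psi(N)$. A second application of Theorem 6.1 improves our bound to $\sigma\ge\frac16-o(1)$. Then (7.2) gives
$$2ab\,\mu\ge\chi-\tfrac7{12}(a+b)-o(1).$$
We sum this over the orbits, with multiplicities. The count is an integer, so the error term may be dropped for large $N$. $\square$

We must also know that $\Sigma_N$ accounts for nearly all of the intersection.

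**7.3 Lemma.** *The points outside $\Sigma_N$ contribute $O(N^{1/2+\varepsilon})$ to the intersection number $C\cdot Z_N=(a+b)\psi(N)$.*

*Proof.* The points in question are $(\infty,\infty)$ and the finitely many CM points of $C$.

At $(\infty,\infty)$, in the coordinates $q_1,q_2$, the equation of $Z_N$ divides $\prod_{uv=N}(q_1^u-q_2^v)$. Let $q_i$ have order $m_i$ along a branch of $C$. If $um_1\ne vm_2$, the corresponding factor has order $\min(um_1,vm_2)=O(\sqrt N)$. Otherwise write $(u,v)=r(u_0,v_0)$ with $u_0$ and $v_0$ coprime. The unit $f=q_1^{u_0}/q_2^{v_0}$ does not depend on $N$, and it is not a constant root of unity, as $C$ is not modular. So the order of $f^r-1$ is bounded, and the factor again has order $O(\sqrt N)$. There are $O(N^\varepsilon)$ factors.

Above a CM point choose $(\tau_1,\tau_2)$. Near it, the pullback of $Z_N$ is the reduced union of the graphs of the primitive integral matrices $\gamma$ of determinant $N$ with $\gamma\tau_1=\tau_2$. These correspond to representations of $N$ by a fixed definite binary form, so there are $O(N^\varepsilon)$ of them. The difference of two distinct fractional linear transformations vanishes to order at most two. Hence, on each branch of the pullback of $C$, the contact orders with the graphs of all such $\gamma$ are bounded, with at most one exception. That exception concerns a single value of $N$. $\square$

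*Proof.* (Of Theorem 1.4.) For transversal $C$ we have $\chi=2g-2+\frac{13}6(a+b)$. As $a+b\ge2$, this exceeds $\frac{13}{12}(a+b)$, and Theorem 7.1 applies. $\square$

*Proof.* (Of Theorem 1.3.) For smooth $C$ we have $2g-2=2ab-2(a+b)$. If $C$ is in general position, then $\chi=2ab+\frac16(a+b)$ and $a+b\le2ab$. If instead $a,b\ge6$, then $\chi\ge2ab-2(a+b)$ and $a+b\le ab/3$. In both cases
$$\chi>\tfrac{13}{12}(a+b)\qquad\text{and}\qquad\chi-\tfrac7{12}(a+b)>ab .$$
So the bound of Theorem 7.1 is less than $2$. For large $N$ there is thus at most one orbit, and it has multiplicity one. Lemma 7.3 shows that it exists and gives its size.

Now let $C$ be in general position. We have $d\sim(a+b)\psi(N)$, so $\mu=\sigma+o(1)$, and hence $\sigma\le1+o(1)$. Inequality (7.2) becomes
$$(1-\sigma)\Big(2ab-\frac{a+b}{12\sigma}\Big)\le o(1).$$
Since $\sigma\ge\frac16-o(1)$, the second factor is at least $ab-o(1)$. Therefore $\sigma\to1$, that is, $H(P)\sim6\log N$. The bounds of Proposition 3.4 and Theorem 4.1 are then both asymptotic to $\chi\,t(P)$, and this gives the formula for $\delta(k(P))$. $\square$

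**7.4 Remark.** For singular curves there can be several orbits. Suppose that $C$ is the birational image of a curve in $X(2)\times X(2)$, and that $N$ is odd. The matrix of the isogeny on the $2$-torsion is constant on each Galois orbit. All six elements of $\mathrm{GL}_2(\mathbb F_2)$ occur for large $N$, by Lemma 7.3, because each of the six corresponding curves in $X(2)\times X(2)$ has bidegree $(\psi(N),\psi(N))$.
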